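\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label={(\arabic*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Path}{\operatorname{Path}}
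\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tU}{\tilde U}
\newcommand{\tV}{\tilde V}
\newcommand{\ev}[1]{\langle #1 \rangle}

\begin{document}

\title{An interpretation of dependent type theory in model categories of structured $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the gros, or multiverse, semantics of dependent type theory, a context is a whole category and a type is one of its objects.
  Bidlingmaier constructed such a model on a model category of locally cartesian closed categories, and conjectured an analogue for the algebras of general monads.
  We prove this for accessible monads, on categories and on $\infty$-categories alike.
  If the algebras have finite limits and the homomorphisms preserve them, then a multiverse model exists if and only if algebras and homomorphisms are stable under slicing.

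  Our model lives on a combinatorial simplicial Quillen model category in which every object is fibrant.
  It has strict dependent sums, identity types and a univalent classifier of all types.
  For locally cartesian closed algebras it also has strict dependent products with function extensionality.
  The main ingredient is a strict universe in a category of filtered simplicial presheaves, which is built without inaccessible cardinals.
\end{abstract}

\section{Introduction}

The usual semantics of dependent type theory fixes one locally cartesian closed (lcc) category and finds all contexts inside it \citep{seely,hofmann}.
\citet{gros} lets the category vary instead.
In his gros semantics, also called multiverse semantics,
\begin{itemize}
  \item a context is a category $\cC$ with some structure, and to substitute is to apply a functor that preserves this structure;
  \item a type is an object $x$ of $\cC$, and a term is a global element $1 \to x$;
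  \item the extension of $\cC$ by a variable of type $x$ is the slice $\cC_{/x}$.
\end{itemize}
His main theorem makes this dictionary strict for ordinary lcc categories.
It equips a model category presenting them with the structure of a category with families (cwf) \citep{dybjer} that has finite product, extensional equality, dependent sum and dependent product types.
He closes with the conjecture that a type theory with such an interpretation exists for every higher monad on $\Cat$, perhaps provided that the algebras are finitely complete and stable under slicing.
The passage to lcc $\infty$-categories is taken up in \citet{multiverse}.

We prove the conjecture for accessible monads, and we do so for monads on $\Cat_\infty$.
More generally we treat every \emph{doctrine}: a presentable $\infty$-category of finitely complete $\infty$-categories with additional structure.
Presentability is necessary if the model category is to be combinatorial.
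Our main result, Theorem~\ref{th:main}, says that \emph{a doctrine has a multiverse model if and only if it is stable under slicing}.
The model that we construct has the following properties.
\begin{itemize}
  \item It is a combinatorial simplicial model category that presents the doctrine. All of its objects are fibrant, and all of them are contexts.
  \item It has unit, dependent sum and identity types. For lcc doctrines it has dependent products with function extensionality. Stability under substitution, the $\beta$-laws, and the $\eta$-laws for unit, sums and products hold up to equality.
  \item Contexts can be extended by type variables, and paths between types correspond to equivalences.
  \item If the algebras are ordinary categories, then the identity types are extensional.
\end{itemize}
Moreover, every further rule that holds naturally in the algebras has a strictly stable interpretation (Proposition~\ref{prop:rules}).
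For ordinary lcc categories we recover the conclusion of Bidlingmaier's theorem, on a different model category.
For lcc $\infty$-categories we obtain its analogue for intensional type theory.

The closest later work is the following.
\citet{classifiers} shows that the contextual models of a given strict type theory form a cwf with type classifiers.
For some type theories, internal language theorems identify the localization of the category of models.
Such theorems exist for finitely complete $\infty$-categories \citep{ks,nu}, for lcc $\infty$-categories \citep{cherradi,petrowitsch} and for elementary $\infty$-toposes \citep{maruyama,petrowitsch}.
The bare existence of a cwf whose localization consists of the lcc $\infty$-categories can thus be deduced from the literature.
That route requires a separate internal language theorem for each doctrine, and the homotopical structure that comes with it is the left semi-model structure of \citet{kl-homotopy}.
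The theorems of Maruyama and Petrowitsch also assume inaccessible cardinals.
We use none of these results.
What is new here is the treatment of all doctrines, the exact criterion, and the fact that a Quillen model structure and type classifiers can be had together without large cardinals.

Let us explain the method.
\citet{gros} begins with a model category and then strictifies the comparison between context extensions and slices.
This relies on certain natural isomorphisms being unique, whereas in higher dimensions they are only unique up to a contractible choice.
We therefore strictify the type formers first and build the model category around them.
There is a generic context extension $u$, which adjoins a global element to the free algebra on one object.
In the opposite of the doctrine, $u$ behaves like a universe that is closed under the type formers up to equivalence.
For finitely complete and lcc $\infty$-categories this point of view is due to \citet{nu}.
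We present $u$ by a fibration that is closed under the type formers strictly, and we take as contexts the models of a limit theory containing this fibration.

The idea of strictifying a small $\infty$-category inside simplicial presheaves appears in \citet{shulman}.
His universes are closed under dependent products because they are cut off at an inaccessible cardinal.
We let the fibres grow along a filtration instead, and we only admit maps that shift each stage of the filtration by a bounded amount.

Section~\ref{sec:doctrines} analyses stability under slicing.
Section~\ref{sec:filtered} constructs the strict universe, and Section~\ref{sec:strict} the model category.
The main theorem is proved in Section~\ref{sec:cwf}.
In Section~\ref{sec:individual} we recover a model of type theory in each individual algebra.

\section{Doctrines}
\label{sec:doctrines}

We refer to \citet{htt} as HTT.
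The core of an $\infty$-category $C$ is denoted by $C^\simeq$, and its $\infty$-category of presheaves of spaces by $\PSh(C)$.
We write $\Lex$ for the $\infty$-category of small finitely complete $\infty$-categories and left exact functors.

\begin{definition}
  A \emph{doctrine} is a presentable $\infty$-category $\bK$ with a functor $|{-}| : \bK \to \Lex$ whose composite to $\Cat_\infty$ is a conservative right adjoint.
  Its objects are called \emph{algebras} and its maps \emph{homomorphisms}.
  It is \emph{lcc} if all $|\cC|$ are lcc and all homomorphisms preserve dependent products.
  It is \emph{ordinary} if all $|\cC|$ have discrete mapping spaces.
\end{definition}

The algebras of an accessible monad on a presentable $\infty$-category form a presentable $\infty$-category \citep{henry-meadows}.
Hence an accessible monad on $\Cat_\infty$, or on the $(2,1)$-category $\Cat$, gives a doctrine as soon as its algebras are finitely complete and its homomorphisms are left exact.
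$\Lex$ is a doctrine by \citet[Section 2.3]{nu}.
Section 3.1 of that paper proves the same presentability statement for finitely complete $\infty$-categories with a marked class of exponentiable maps.
Pulling back along the functor that marks all maps shows that lcc $\infty$-categories form a doctrine.

Fix a doctrine $\bK$, and let $L : \Cat_\infty \to \bK$ be the left adjoint.
The algebra $O = L(\Delta^0)$ corepresents $\cC \mapsto |\cC|^\simeq$.
The terminal object of the initial algebra $0$ is a map $O \to 0$.
The pushout $O_*$ of this map and the source map $O \to L(\Delta^1)$ corepresents objects equipped with a global element.
Let $u : O \to O_*$ correspond to forgetting the element.

For $x \in |\cC|$ let $p : \cC \to \cC[x]$ be the pushout of $u$ along $x$, and let $v : 1 \to p(x)$ be the generic element.
We call homomorphisms of this form \emph{extensions}.
For $f : \cC \to \cD$, evaluation at $v$ is an equivalence
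\begin{equation}
  \label{eq:extension}
  \Map_{\cC/}(\cC[x], \cD) \simeq \Map_{|\cD|}(1, f(x)).
\end{equation}
The right hand side is a left exact functor of $x$.
By the Yoneda lemma, $x \mapsto \cC[x]$ is therefore a left exact functor
\[
  e_\cC : |\cC| \to (\bK_{\cC/})^\op,
\]
and pushout along $f$ takes $e_\cC$ to $e_\cD \circ |f|$.
In $\Lex$ the extensions are known to be the slices:

\begin{lemma}
  \label{lem:lex-slice}
  Let $f : C \to D$ be a map in $\Lex$, let $x \in C$, and let $d : 1 \to x^*(x)$ be the diagonal in $C_{/x}$.
  Evaluation at $d$ is an equivalence $\Map_{C/}(C_{/x}, D) \simeq \Map_D(1, f(x))$.
  The element $a$ corresponds to $a^* \circ f_{/x}$.
\end{lemma}
\begin{proof}
  Left exact functors $C \to \PSh(D)$ correspond to left exact cocontinuous functors $\PSh(C) \to \PSh(D)$ (HTT 6.1.5.2), and likewise for $C_{/x}$.
  We have $\PSh(C_{/x}) \simeq \PSh(C)_{/x}$, and the cocontinuous extension of $x^*$ is the pullback functor.
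  With $\PSh(D)$ in place of $D$, the claim is thus the universal property of slice $\infty$-toposes (HTT 6.3.5.5).
  The functor $a^* f_{/x}$ sends $d$ to $a$ and takes values in $D$, so the claim for $D$ follows.
\end{proof}

In a general doctrine we obtain a comparison functor under $|\cC|$,
\[
  c = v^* \circ |p|_{/x} : |\cC|_{/x} \to |\cC[x]|.
\]
It is natural in $(\cC, x) \in \bK_{O/}$.
Indeed, $v^*$ is given by a natural span whose apex is the $\infty$-category of pullback squares over $v$ and whose first leg is an equivalence.
Naturally in $y \in |\cC|_{/x}$, we have
\begin{equation}
  \label{eq:iterated}
  \cC[x][c(y)] \simeq \cC[y] \qquad \text{under } \cC[x],
\end{equation}
because both sides corepresent the functor that sends $(f, a : 1 \to f(x))$ to the space of lifts of $a$ to $f(y)$.

\begin{definition}
  \label{def:stable}
  A doctrine is \emph{stable under slicing} if for every homomorphism $f : \cC \to \cD$ and every $x \in |\cC|$, the square
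  \[
    \begin{tikzcd}
      {|\cC|} \arrow[r, "{|f|}"] \arrow[d, "x^*"'] & {|\cD|} \arrow[d, "f(x)^*"] \\
      {|\cC|_{/x}} \arrow[r, "{|f|_{/x}}"] & {|\cD|_{/f(x)}}
    \end{tikzcd}
  \]
  is, up to an equivalence fixing $|f|$, the image of a square in $\bK$ with top edge $f$.
\end{definition}

No coherence between the lifts is required.
For lcc $\infty$-categories, the condition holds because slices of lcc $\infty$-categories are lcc and the four functors in the square are lcc.

\begin{proposition}
  \label{prop:stable}
  The following are equivalent for a doctrine $\bK$.
  \begin{enumerate}
    \item $\bK$ is stable under slicing.
    \item All comparison functors $c$ are equivalences.
    \item All functors $e_\cC$ are fully faithful, and extensions are closed under composition.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1)$\Rightarrow$(2).
  Apply (1) to $p : \cC \to \cD = \cC[x]$.
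  We get homomorphisms $\cC \to \cC'$, $\cD \to \cD'$ and $\cC' \to \cD'$ lying over $x^*$, $p(x)^*$ and $|p|_{/x}$.
  Now regard $v$ as an object of $|\cD'| = |\cD|_{/p(x)}$.
  Applying (1) to this object and $\id_{\cD'}$ gives $\cD' \to \cD''$ lying over $v^* : |\cD|_{/p(x)} \to |\cD|$.
  The composite $\cD \to \cD''$ lies over $v^* p(x)^* \simeq \id$, so it is an equivalence by conservativity.
  Thus $\psi : \cC' \to \cD' \to \cD'' \simeq \cD$ is a homomorphism under $\cC$ with $|\psi| \simeq c$ under $|\cC|$.
  Let $\theta : \cC[x] \to \cC'$ be the homomorphism under $\cC$ that sends $v$ to $d$.
  Then $\psi\theta$ fixes $v$ and $|\theta| c$ fixes $d$.
  By \eqref{eq:extension} and Lemma~\ref{lem:lex-slice}, $|\theta|$ is inverse to $c$.

  (2)$\Rightarrow$(1).
  By naturality of $c$, the pushout of $\cC \to \cC[x]$ along $f$ is a lift.

  (2)$\Rightarrow$(3).
  Under \eqref{eq:extension}, $e_\cC$ sends $m : x \to y$ to $p(m) \circ v$.
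  This is the composite of $\Map(x, y) \simeq \Map_{/x}(1, x^* y)$ with the action of $c$, hence an equivalence.
  Extensions compose by \eqref{eq:iterated}, since $c$ is essentially surjective.

  (3)$\Rightarrow$(2).
  By \eqref{eq:iterated}, $e_{\cC[x]} \circ c$ is the functor induced by $e_\cC$ on slices.
  Hence $c$ is fully faithful.
  Given $z \in |\cC[x]|$, there is $y$ with $\cC[x][z] \simeq \cC[y]$ under $\cC$.
  The resulting map $\cC[x] \to \cC[y]$ comes from a map $y \to x$.
  Then $e_{\cC[x]}(z) \simeq e_{\cC[x]}(c(y))$, so $z \simeq c(y)$.
\end{proof}

\begin{remark}
  It does not suffice to ask that each slice be an algebra for which the pullback functor is a homomorphism.
  Consider ordinary finitely complete categories with an object $x$ and an endofunction $\varphi$ of $\Hom(1, x)$ satisfying $\varphi(a) = \varphi(b)$ for all $a, b$.
  Thus a global element of $x$ is chosen whenever one exists.
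  These form a doctrine, since they arise by pullback of a variety of algebras along the right adjoint $(C, x) \mapsto \Hom(1, x)$ (HTT 5.5.3.18).
  Every slice has a compatible structure: pull back the chosen element if there is one, and choose freely otherwise.

  Let $\cC$ be the category of finite $\mathbb{Z}/2$-sets with $x$ the free orbit, and let $f$ be the forgetful functor to finite sets, with either choice of $\varphi$.
  In the square of Definition~\ref{def:stable}, the element chosen at the lower left is an equivariant map $x \to x$, hence a bijection.
  The element chosen at the lower right is a constant map $f(x) \to f(x)$.
  So the square has no lift, and by Theorem~\ref{th:main} this doctrine has no multiverse model.
\end{remark}

Unless stated otherwise, $\bK$ is from now on stable under slicing.
Fix an infinite regular cardinal $\kappa$ such that $\bK$ is $\kappa$-compactly generated and $O$ and $O_*$ are $\kappa$-compact.
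For $\Lex$ and for lcc $\infty$-categories we can take $\kappa = \omega$.
Let $\bS$ be the \emph{opposite} of the $\infty$-category of $\kappa$-compact algebras.
It has $\kappa$-small limits, and $\bK \simeq \operatorname{Ind}_\kappa(\bS^\op)$.
We regard $u$ as a map $O_* \to O$ in $\bS \subseteq \PSh(\bS)$, and we call its pullbacks in $\bS$ \emph{display maps}.

For an exponentiable map $q : E \to X$ in any ($\infty$-)category, $q_*$ denotes the right adjoint of $q^*$.
We put $P_q(Y) = q_*(E \times Y)$.
A map $Z \to P_q(Y)$ thus consists of maps $Z \to X$ and $Z \times_X E \to Y$.

\begin{lemma}
  \label{lem:display}
  The following hold in $\PSh(\bS)$.
  \begin{enumerate}
    \item Identities of representables are display maps, and display maps are closed under composition and diagonals.
    \item If $\bK$ is lcc, then the dependent product of a display map along a display map is a display map.
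    \item If $Y$ is representable, then so is $P_u(Y)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Closure under composition is part of Proposition~\ref{prop:stable}.
  Since $e_\cC$ is left exact, $\cC[1] \simeq \cC$, and the diagonal of $e_\cC(x)$ is the image of $x \to x \times x$.
  The latter is a display map by \eqref{eq:iterated}.

  (2) Two composable display maps are the image under $e_\cC$ of some $y \to x \to 1$.
  For $f : \cC \to \cD$, the space $\Map_{\cC/}(\cC[\Pi_x y], \cD)$ is the space of sections of $f(y) \to f(x)$.
  As $e_\cD$ is fully faithful, it is also the space of sections of $e_\cD(f(y)) \to e_\cD(f(x))$, which is the base change of $e_\cC(y) \to e_\cC(x)$.
  So the image of the evaluation map exhibits $e_\cC(\Pi_x y)$ as the dependent product.

  (3) Consider $R : \bK_{O/} \to \bK$, $(\cC, x) \mapsto \cC[x]$.
  It preserves filtered colimits, being defined by a pushout.
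  Its composite to $\Cat_\infty$ is $(\cC, x) \mapsto |\cC|_{/x}$, which preserves limits.
  By conservativity $R$ preserves limits, so it has a left adjoint $R'$, and $R'$ preserves $\kappa$-compact objects.
  The algebra $R'(Y)$ corepresents the functor on $\bK$ whose value at $\cC$ is the space of pairs $(x, Y \to \cC[x])$.
  It is $\kappa$-compact in $\bK$, because both the base and the fibres of $\Map(R'(Y), -) \to \Map(O, -)$ commute with $\kappa$-filtered colimits.
  Hence it lies in $\bS$ and represents $P_u(Y)$.
\end{proof}

\section{Filtered presheaves}
\label{sec:filtered}

Let $\cE$ be the category of simplicial presheaves on a small simplicial category presenting $\bS$, with the injective model structure.
It is a topos and a simplicial model category, and it presents $\PSh(\bS)$ (HTT A.3.3.2 and 4.2.4.4).
Its cofibrations are the monomorphisms, its weak equivalences are defined objectwise, and its fibrations are in particular objectwise Kan fibrations.
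Hence $\cE$ is right proper, and weak equivalences are stable under filtered colimits.
A coproduct of fibrations is a fibration, because a lifting problem splits into one for each summand.
For a fibration $q$ the adjunction $q^* \dashv q_*$ is Quillen, so $q_*$ preserves fibrations and presents the dependent product of $\PSh(\bS)$.
We write $\Path_X(E) = X \times_{X^{\Delta^1}} E^{\Delta^1}$ for the fibrewise path object of $E \to X$.
It commutes with base change.

\begin{definition}
  A \emph{filtration} of length $\lambda$ on $X \in \cE$ is an increasing chain of subobjects $(X_\alpha)_{\alpha < \lambda}$ with union $X$.
  We put $X_{<\alpha} = \bigcup_{\beta < \alpha} X_\beta$.
  A map $q : Y \to X$ of filtered objects is a \emph{level map} if it restricts to maps $q_\alpha : Y_\alpha \to X_\alpha$.
  It is \emph{cartesian} if $Y_\alpha = q^{-1}(X_\alpha)$ for all $\alpha$.
\end{definition}

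\begin{lemma}
  \label{lem:lifting}
  Consider a commutative square of level maps from a cartesian monomorphism $i : A \to B$ to a levelwise fibration $q : Y \to X$.
  If $i$ or $q$ is a levelwise weak equivalence, then there is a diagonal filler which is a level map.
\end{lemma}
\begin{proof}
  We define the filler on $B_\alpha$ by induction on $\alpha$.
  Since $A_\alpha \cap B_{<\alpha} = A_{<\alpha}$, the earlier stages give a map $A_\alpha \cup B_{<\alpha} \to Y_\alpha$.
  We must extend it to $B_\alpha$ over $X_\alpha$.
  This is possible if $q_\alpha$ is a trivial fibration.
  If $i$ is a levelwise weak equivalence, then $A_{<\alpha} \to B_{<\alpha}$ is a trivial cofibration, and so is its pushout $A_\alpha \to A_\alpha \cup B_{<\alpha}$.
  By two-out-of-three, $A_\alpha \cup B_{<\alpha} \to B_\alpha$ is a trivial cofibration, so again the extension exists.
\end{proof}

Fix a fibration $\varpi : \tV \to V$ between fibrant objects that presents $u$.
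A commutative square from $q : E \to X$ to $\varpi$ is \emph{classifying} if $E \to X \times_V \tV$ is a weak equivalence.
All objects of $\cE$ are cofibrant, so every fibration that presents a display map has a classifying square.
An \emph{embedding} $q \to q'$ is a pullback square in which the map of codomains is a monomorphism.
It is \emph{trivial} if this monomorphism is a weak equivalence.

\begin{lemma}
  \label{lem:union}
  Let $q : E \to X$ be a cartesian map of filtered objects with a square to $\varpi$.
  Suppose that each $q_\alpha$ is a fibration and that the restricted squares are classifying.
  Then $q$ is a fibration and the square is classifying.
\end{lemma}
\begin{proof}
  Let $B = X \times_V \tV$, and filter all objects over $X$ by preimages.
  The map $E \to B$ is a filtered colimit of weak equivalences, hence a weak equivalence.
  Factor it through $N = E \times_B \Path_X(B)$.
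  At each level this is the mapping path factorization of a weak equivalence between fibrations over $X_\alpha$.
  So $E_\alpha \to N_\alpha$ is a trivial cofibration and $N_\alpha \to B_\alpha$ is a trivial fibration.
  By Lemma~\ref{lem:lifting}, $N \to B$ lifts against all monomorphisms, and thus $N \to X$ is a fibration.
  The same lemma, applied to $E \to N$ and $q$, shows that $E$ is a retract of $N$ over $X$.
\end{proof}

For $X$ over $V$, let $X^+$ be its partial map classifier in the topos $\cE_{/V}$.
A map $Z \to X^+$ consists of a map $Z \to V$, a subobject $Z' \subseteq Z$ and a lift $Z' \to X$.
Such data extend along monomorphisms, so $X^+ \to V$ is a trivial fibration.
A square from $q : E \to X$ to $\varpi$ induces a map
\[
  q^+ : E^+ \to X^+,
\]
where $E^+$ is formed over $\tV$.
From the universal properties we see that the natural square $q \to q^+$ is an embedding, and that the functor $(-)^+$ preserves embeddings over $\varpi$.
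The map $q^+$ is a form of the glueing type of \citet{cchm}.
The next proof is Voevodsky's equivalence extension argument; see \citet[Section 3.4]{kl-simplicial}.

\begin{lemma}
  \label{lem:glue}
  If $q$ is a fibration with a classifying square, then $q^+$ is a fibration between fibrant objects that presents $u$.
\end{lemma}
\begin{proof}
  Since $X^+ \to V$ and $E^+ \to \tV$ are trivial fibrations, it suffices to show that $q^+$ is a fibration.
  Let $i : X \to Y = X^+$ be the inclusion, let $B = Y \times_V \tV$, and let $w : E \to i^* B$ be the given weak equivalence.
  A map $Z \to E^+$ consists of a map $Z \to B$ and a lift through $w$ of its restriction to $Z \times_Y X$.
  So $E^+$ is
  \[
    \bar E = B \times_{i_* i^* B} i_* E.
  \]
  We show that $\bar E \to Y$ is a fibration for every fibration $B \to Y$ and every weak equivalence $w : E \to i^* B$ of fibrations over $X$.
  Note that $i^* \bar E = E$, as $i^* i_* \cong \id$.

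  If $w$ is a trivial fibration, then so are $i_* w$ and $\bar E \to B$, because $i^*$ preserves monomorphisms.
  The construction for a composite can be carried out in two steps.
  After factoring $w$, we may therefore assume that it is a trivial cofibration.
  Then $\bar E \subseteq B$, and there is a strong deformation retraction of $i^* B$ onto $E$ over $X$.
  Together with the constant homotopy on $\bar E$ and the identity of $B$, it defines a map
  \[
    (B \times \{0\}) \cup ((i^* B \cup \bar E) \times \Delta^1) \to B
  \]
  over $Y$.
  Since $B \to Y$ is a fibration, this map extends to $B \times \Delta^1$ over $Y$.
  At time $1$ the extension sends $i^* B$ into $E$, so it factors through $\bar E$.
  Hence $\bar E$ is a retract of $B$ over $Y$.
\end{proof}

\begin{definition}
  Let $\cB$ be the following category.
  Its objects are the objects of $\cE$ with a filtration of length $\kappa$.
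  Its morphisms are the \emph{bounded} maps $X \to Y$ of $\cE$, that is, those which send each $X_\alpha$ into some $Y_\beta$.
\end{definition}

Constant filtrations make $\cE$ a full subcategory of $\cB$.
Reindexing a filtration along a monotone cofinal map $\kappa \to \kappa$ gives an isomorphic object.
Every bounded map becomes a level map after reindexing its codomain.

\begin{lemma}
  \label{lem:bounded}
  $\cB$ has $\kappa$-small limits, and it is a simplicial category with tensors and cotensors by finite simplicial sets.
  Cartesian maps are exponentiable and, up to isomorphism, stable under pullback.
  On level maps all of these constructions are computed levelwise.
\end{lemma}
\begin{proof}
  Filter products by $\prod_i (X_i)_\alpha$, equalizers by intersection, tensors by $X_\alpha \times K$ and cotensors by $(X_\alpha)^K$.
  These filtrations are exhaustive because $\kappa$ is regular and $K$ is finite.
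  The universal properties are inherited from $\cE$, since fewer than $\kappa$ bounds have a common bound.

  Let $q : E \to X$ be cartesian and let $Z \to X$ be bounded.
  Then $Z \times_X E$, filtered by the $Z_\alpha \times_X E$, is a pullback in $\cB$.
  Let $Y \to E$ be bounded, and let $Y'_\alpha$ be the part of $Y_\alpha$ that lies over $E_\alpha$.
  The objects $(q_\alpha)_* Y'_\alpha$ form a chain of subobjects of the dependent product in $\cE$.
  We define $q_* Y$ in $\cB$ to be their union.
  A map $Z \times_X E \to Y$ over $E$ is bounded if and only if each $Z_\alpha \times_X E$ lands in some $Y'_\beta$.
  This holds if and only if the transpose sends each $Z_\alpha$ into some $(q_\beta)_* Y'_\beta$.
\end{proof}

\begin{definition}
  An object $X$ of $\cB$ is a \emph{test object} if every $X_\alpha$ is fibrant and presents a representable presheaf, and all inclusions $X_\beta \subseteq X_\alpha$ are weak equivalences.
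  A \emph{test fibration} is a level map of test objects that is levelwise a fibration.
  We extend both notions to isomorphic objects and arrows of $\cB$.
\end{definition}

\begin{lemma}
  \label{lem:test}
  \begin{enumerate}
    \item Test objects are closed under $\kappa$-small products, and test fibrations under pullback along maps of test objects.
      Every map of test objects is a homotopy equivalence followed by a test fibration.
    \item For a test fibration $q : Y \to X$ and an inclusion $K \subseteq K'$ of finite simplicial sets, the map
      $q^{K \subseteq K'} : Y^{K'} \to Y^K \times_{X^K} X^{K'}$
      is a test fibration.
      It has a section if the inclusion is anodyne.
    \item The simplicial category of test objects is enriched in Kan complexes, and its coherent nerve is equivalent to $\bS$.
      The products and pullbacks of (1) are limits in $\bS$.
  \end{enumerate}
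\end{lemma}
\begin{proof}
  After reindexing, the limits in (1) and (2) are computed levelwise.
  At each level they are homotopy limits in $\cE$, and representables are closed under $\kappa$-small limits.
  The factorization is the one through the mapping path object.
  The section is given by Lemma~\ref{lem:lifting} with $A = \emptyset$.

  By the existence of these sections, $\Map(Z, -)$ sends test fibrations to Kan fibrations.
  So the mapping complexes are Kan, and the limits of (1) are homotopy limits.
  For a test object $X$, the map $X_0 \to X$ is a cartesian monomorphism and a levelwise weak equivalence.
  Lifting it first against $X_0 \to 1$ and then against $X^{\Delta^1} \to X \times X$ shows that it is a homotopy equivalence in $\cB$.
  Finally, the coherent nerve of the constant test objects is the $\infty$-category of representable presheaves.
\end{proof}

Next we describe the generic instances of the type formers, following \citet{kl-simplicial} and \citet{awodey}.
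Let $q : E \to X$ be a map in $\cE$ or a cartesian map in $\cB$.
Let $A \to P_q(X)$ be the pullback of $q$ along the projection, and let $B \to A$ be the pullback of $q$ along the evaluation map $A \to X$.
The \emph{generic families} of $q$ are
\begin{itemize}
  \item the identity of the terminal object;
  \item the endpoint map $\Id(q) : \Path_X(E) \to E \times_X E$;
  \item the composite $\Sigma(q) : B \to A \to P_q(X)$; and,
  \item if $\bK$ is lcc, the dependent product $\Pi(q)$ of $B \to A$ along $A \to P_q(X)$.
\end{itemize}
If $q$ is a fibration between fibrant objects of $\cE$ that presents $u$, then its generic families are fibrations, and they present display maps by Lemma~\ref{lem:display}.

\begin{lemma}
  \label{lem:polynomial}
  \begin{enumerate}
    \item A trivial embedding $q \to q'$ of fibrations between fibrant objects of $\cE$ induces, functorially, trivial embeddings of generic families.
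    \item If $\pi$ is a cartesian test fibration that presents $u$, then $P_\pi$ preserves test objects and test fibrations.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $X \to X'$ be the map of codomains in (1), and let $Y \to Y'$ be a trivial cofibration of fibrant objects.
  Both maps in
  \[
    P_q(Y) \to P_q(Y') = X \times_{X'} P_{q'}(Y') \to P_{q'}(Y')
  \]
  are trivial cofibrations.
  For the first, this is because $q_*(E \times -)$ is right Quillen and preserves monomorphisms.
  The second is a pullback of $X \to X'$ along a fibration, and so is $E \times_X E \to E' \times_{X'} E'$.
  The squares of generic families are pullbacks, because composites, path objects and dependent products commute with base change.
  This proves (1).

  For (2), we have $P_\pi(Y)_\alpha = P_{\pi_\alpha}(Y_\alpha)$.
  Now use the displayed trivial cofibration, Lemma~\ref{lem:display}(3), and the fact that $P_{\pi_\alpha}$ preserves fibrations.
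\end{proof}

\begin{proposition}
  \label{prop:universe}
  There is a cartesian test fibration $\pi : \tU \to U$ that presents $u$ and whose generic families are pullbacks of $\pi$ in $\cB$.
\end{proposition}
\begin{proof}
  For a map $q$ in $\cE$, let $F(q)$ be the coproduct of its generic families.
  We construct a chain $(\pi_\alpha)_{\alpha < \kappa}$ of trivial embeddings, where each $\pi_\alpha$ is a fibration between fibrant objects that presents $u$.
  At the same time we construct compatible classifying squares for the chain $(F(\pi_\alpha))$ of Lemma~\ref{lem:polynomial}.

  Given these data for all $\beta < \alpha$, put
  \[
    q_\alpha = \bigcup_{\beta < \alpha} F(\pi_\beta), \qquad \pi_\alpha = q_\alpha^+.
  \]
  By Lemma~\ref{lem:union}, $q_\alpha$ is a fibration with a classifying square.
  By Lemma~\ref{lem:glue}, $\pi_\alpha$ is a fibration between fibrant objects that presents $u$.
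  The embeddings $q_\beta \to q_\alpha$ over $\varpi$ induce compatible embeddings $\pi_\beta \to \pi_\alpha$.
  They are trivial, since both codomains map to $V$ by trivial fibrations.

  It remains to find a classifying square for $F(\pi_\alpha)$ that extends the one for $q_\alpha$.
  If $\alpha = 0$, then $q_\alpha$ is empty, and we choose a classifying square for each generic family.
  If $\alpha > 0$, then $q_\alpha \to F(\pi_\alpha)$ is a directed union of trivial embeddings, hence a trivial embedding.
  By right properness, it is a trivial cofibration on domains as well as on codomains.
  Extend the map of codomains using that $V$ is fibrant, and then extend the map of domains by lifting against $\varpi$.
  The new square is classifying by right properness and two-out-of-three.
  This completes the induction.

  Let $\pi$ be the union of the $\pi_\alpha$, filtered by them.
  It is a cartesian test fibration that presents $u$.
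  By Lemma~\ref{lem:bounded}, its generic families in $\cB$ are the unions of those of the $\pi_\alpha$, and they are cartesian.
  The pullback squares
  \[
    F(\pi_\alpha) = q_{\alpha+1} \to q_{\alpha+1}^+ = \pi_{\alpha+1}
  \]
  are natural in $\alpha$.
  Their union gives a square of bounded maps from each generic family to $\pi$ that is a pullback in $\cE$.
  It is a pullback in $\cB$ because the generic family and $\pi$ are cartesian.
\end{proof}

For ordinary doctrines there is a simpler and stricter choice of universe.
Call a map of $\cE$ a \emph{covering} if it has unique lifts against all trivial cofibrations.

\begin{proposition}
  \label{prop:covering}
  If $\bK$ is ordinary, then the map $\pi$ of Proposition~\ref{prop:universe} can be taken to be a covering with constant filtrations.
  In that case $\Id(\pi)$ is the diagonal of $\pi$.
\end{proposition}
\begin{proof}
  Objectwise, $\varpi$ is a Kan fibration whose fibres are equivalent to the sets $\Map(1, x)$.
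  Identify two simplices of $\tV$ if they have the same image in $V$ and their first vertices lie in the same component of the fibre.
  This relation respects the presheaf structure.
  The quotient $\pi : \tU \to U = V$ is objectwise a covering space, with the components of the old fibres as its fibres.
  So $\tV \to \tU$ is a weak equivalence.
  Objectwise lifts of $\pi$ against a trivial cofibration are unique.
  They form a simplicial natural transformation, by uniqueness applied to the products of the trivial cofibration with the mapping complexes of the site.
  Hence $\pi$ is a covering that presents $u$, and we may take $\varpi = \pi$.

  Being a right orthogonality class, coverings are closed under pullback, composition and diagonals, and every map between coverings over the same base is a covering.
  They are closed under $q_*$ for a fibration $q$, because $q^*$ preserves trivial cofibrations.
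  Unique lifting against $Z \times \{0\} \to Z \times \Delta^1$ gives $\Path_U(\tU) = \tU$.
  So all generic families of $\pi$ are coverings.

  A weak equivalence between coverings over the same base is a trivial fibration.
  Any section of it is both a trivial cofibration and a covering, hence invertible.
  It follows that the classifying squares of the generic families are pullbacks.
\end{proof}

From now on we fix $\pi$, using Proposition~\ref{prop:covering} if $\bK$ is ordinary.

\section{Strict algebras}
\label{sec:strict}

Choose a small full subcategory $\bT \subseteq \cB$ that contains $\pi$ and a test object presenting each object of $\bS$.
We require that it be closed, up to isomorphism, under $\kappa$-small limits, cotensors by finite simplicial sets, and dependent products along pullbacks of $\pi$.
Such a subcategory is obtained by iterating these operations $\kappa$ times.
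Test objects and test fibrations are henceforth understood to lie in $\bT$.
Lemma~\ref{lem:test} remains true with this convention.

\begin{definition}
  A \emph{strict algebra} is a functor $\Gamma : \bT \to \mathrm{Set}$ that preserves $\kappa$-small limits.
  The category of strict algebras and natural transformations is denoted by $\cM$.
\end{definition}

By Gabriel--Ulmer duality, $\cM$ is locally $\kappa$-presentable, and its limits and $\kappa$-filtered colimits are computed pointwise.
The embedding $h : \bT^\op \to \cM$, $h(X) = \Hom(X, -)$, preserves $\kappa$-small colimits.
Every strict algebra is a $\kappa$-filtered colimit of objects $h(X)$.

For $X \in \bT$, let $\Gamma\ev{X}$ be the simplicial set $[n] \mapsto \Gamma(X^{\Delta^n})$.
Since $\Gamma$ preserves finite limits, $\Gamma(X^K) = \Hom(K, \Gamma\ev{X})$ for finite $K$.
For an arbitrary simplicial set $K$, define a strict algebra by $\Gamma^K(X) = \Hom(K, \Gamma\ev{X})$.
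Then $\Gamma^K\ev{X} = \Gamma\ev{X}^K$.
The functor $(-)^K$ is accessible and preserves limits, so it has a left adjoint $- \otimes K$.
Thus $\cM$ is a tensored and cotensored simplicial category, in which
\[
  \Map(h(X), \Gamma) = \Gamma\ev{X}.
\]
In particular, $h$ is simplicially fully faithful.

The model structure below is of the kind that \citet{blom-moerdijk} construct on ind- and pro-categories from test objects.
For the underlying $\infty$-categories of such structures see also \citet{bhh}.
We give direct proofs, which cover all $\kappa$.

\begin{proposition}
  \label{prop:model}
  $\cM$ is a combinatorial simplicial model category in which every object is fibrant.
  The cofibrations are generated by the maps $h(q)$ for test fibrations $q$.
  A map $f$ is a weak equivalence if and only if $f\ev{X}$ is one for all test objects $X$.
  For every test fibration $q$, the map $\Gamma\ev{q}$ is a Kan fibration.
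\end{proposition}
\begin{proof}
  Let $I$ be the set of maps $h(q)$.
  Let $J \subseteq I$ consist of the maps $h(q^{K \subseteq K'})$ for horn inclusions $K \subseteq K'$.
  A map $f : \Gamma \to \Theta$ lifts against $h(q^{K \subseteq K'})$, where $q : Y \to X$, if and only if
  \[
    f_q : \Gamma\ev{Y} \to \Gamma\ev{X} \times_{\Theta\ev{X}} \Theta\ev{Y}
  \]
  lifts against $K \subseteq K'$.
  So $f$ is $J$-injective if and only if all $f_q$ are Kan fibrations.
  By Lemma~\ref{lem:test}(2), it is $I$-injective if and only if all $f_q$ are trivial Kan fibrations.
  By the same lemma, the maps in $J$ are split monomorphisms.
  Hence every $\Gamma \to 1$ is $J$-injective, which means that all $\Gamma\ev{q}$ are Kan fibrations.

  The codomain of $f_q$ is therefore a homotopy pullback.
  It follows that if $f$ is a weak equivalence, then so are all $f_q$.
  The converse follows by taking $q : X \to 1$.
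  So the $I$-injective maps are exactly the $J$-injective weak equivalences.

  Let $j : \Gamma \to \Theta$ be a relative $J$-cell complex.
  Lifting against $\Gamma \to 1$ gives $r$ with $rj = \id$.
  The map $\Theta^{\Delta^1} \to \Theta \times \Theta$ is $J$-injective, because the $\Theta\ev{q}$ are Kan fibrations.
  Lifting against it gives a homotopy from $jr$ to $\id$.
  So each $j\ev{X}$ is a homotopy equivalence.
  The recognition theorem for cofibrantly generated model categories \citep[Theorem 2.1.19]{hovey} now applies.
  The model structure is simplicial because $f \mapsto f_q$ commutes with pullback-cotensors by maps of simplicial sets.
\end{proof}

\begin{proposition}
  \label{prop:presentation}
  There is a functor $\gamma : \cM \to \bK$ that exhibits $\bK$ as the localization of $\cM$ at its weak equivalences.
  For a test object $X$, the algebra $\gamma h(X)$ is the object of $\bS$ presented by $X$, and $\Gamma\ev{X} \simeq \Map_\bK(\gamma h(X), \gamma\Gamma)$.
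  Both identifications are natural.
\end{proposition}
\begin{proof}
  The localization $\cM_\infty$ is the coherent nerve of the cofibrant objects, and it is presentable (HTT A.3.7.6).
  For a test object $X$, the strict algebra $h(X)$ is cofibrant.
  By Lemma~\ref{lem:test}(3), $h$ induces a fully faithful functor $j : \bS^\op \to \cM_\infty$.
  The functor $h$ sends $\kappa$-small products of test objects to coproducts of cofibrant objects.
  It sends pullbacks of test fibrations to pushouts along cofibrations between cofibrant objects.
  By Lemma~\ref{lem:test}, every $\kappa$-small product and every pullback in $\bS$ arises in this way.
  So $j$ preserves $\kappa$-small colimits (HTT 4.4.2.7).

  Strict $\kappa$-filtered colimits in $\cM$ are preserved by $\Gamma \mapsto \Gamma\ev{X}$.
  Hence they preserve weak equivalences and are homotopy colimits.
  Every $\kappa$-filtered colimit in $\cM_\infty$ can be computed by such a strict colimit (HTT 4.2.4.4 and Section 5.3.1).
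  So the values of $j$ are $\kappa$-compact.

  By HTT 5.3.5.11 and 5.5.1.9, $j$ extends to a fully faithful cocontinuous functor $\bK = \operatorname{Ind}_\kappa(\bS^\op) \to \cM_\infty$.
  Its right adjoint is conservative, by the definition of the weak equivalences.
  So it is an equivalence, and its inverse defines $\gamma$.
\end{proof}

\section{Cwf structure on strict algebras}
\label{sec:cwf}

Following \citet{gros}, a \emph{covariant cwf} structure on a category is a cwf structure on its opposite.
Thus a map $f : \Gamma \to \Theta$ takes types and terms of $\Gamma$ to types and terms of $\Theta$, and the empty context is initial.
The context extension $p : \Gamma \to \Gamma.\sigma$ is initial among maps $f$ out of $\Gamma$ equipped with a term of type $f(\sigma)$.
A \emph{type classifier} for $\Gamma$ is an initial map out of $\Gamma$ equipped with a type in its codomain \citep{classifiers}.

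\begin{definition}
  The types of a strict algebra are given by $\Ty(\Gamma) = \Gamma(U)$.
  The set of terms $\Tm(\Gamma, \sigma)$ is the fibre of $\Gamma(\pi)$ over $\sigma$.
\end{definition}

\begin{proposition}
  \label{prop:extension}
  The covariant cwf $\cM$ has an empty context, context extensions and type classifiers.
  \begin{enumerate}
    \item $(\Gamma.\sigma)\ev{X}$ is naturally isomorphic to the fibre of $\Gamma\ev{P_\pi X} \to \Gamma\ev{U}$ over $\sigma$.
    \item A weak equivalence $f : \Gamma \to \Theta$ induces a weak equivalence $\Gamma.\sigma \to \Theta.f(\sigma)$.
    \item The map $\Gamma \to \Gamma.\sigma$ is a cofibration.
      If $\sigma$ corresponds to $x$ under $\Gamma\ev{U} \simeq |\gamma\Gamma|^\simeq$, then $\gamma$ sends this map to the extension $\gamma\Gamma \to (\gamma\Gamma)[x]$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The empty context is $h(1)$, and $\Gamma \amalg h(U)$ is a type classifier.
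  The context extension is the pushout
  \[
    \begin{tikzcd}
      h(U) \arrow[r, "h(\pi)"] \arrow[d, "\sigma"'] & h(\tU) \arrow[d] \\
      \Gamma \arrow[r, "p"] & \Gamma.\sigma.
    \end{tikzcd}
  \]

  (1) Both sides preserve $\kappa$-filtered colimits in $(\Gamma, \sigma)$.
  So it suffices to give a natural isomorphism for $\Gamma = h(Z)$ and $\sigma : Z \to U$.
  Then $\Gamma.\sigma = h(Z \times_U \tU)$, and the $n$-simplices of both sides are the bounded maps $(Z \times_U \tU) \times \Delta^n \to X$.

  (2) For a test object $X$, the map $P_\pi X \to P_\pi 1 = U$ is a test fibration by Lemma~\ref{lem:polynomial}.
  So $f$ induces a weak equivalence between the Kan fibrations in (1), and hence between their fibres.

  (3) The map $h(\pi)$ is a cofibration between cofibrant objects, and $\gamma h(\pi) \simeq u$.
  If $\Gamma$ is cofibrant, then the square is a homotopy pushout, which gives the claim.
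  In general, choose a trivial fibration $\Gamma' \to \Gamma$ with $\Gamma'$ cofibrant, lift $\sigma$ to $\Gamma'$, and use (2).
\end{proof}

\begin{proposition}
  \label{prop:formers}
  $\cM$ supports unit and dependent sum types with $\beta$- and $\eta$-laws, and identity types with their $\beta$-law.
  If $\bK$ is lcc, it supports dependent product types with $\beta$- and $\eta$-laws and function extensionality.
  If $\bK$ is ordinary, the identity types are extensional.
\end{proposition}
\begin{proof}
  Write $\Gamma$ as a $\kappa$-filtered colimit of objects $h(Z)$.
  Types, terms and context extensions commute with this colimit.
  So every finite list of premises over $\Gamma$ comes from some stage, and any two preimages agree at a later stage.
  An operation on the contexts $h(Z)$ that is stable under substitution therefore extends uniquely to a stable operation on $\cM$, and equations are inherited.

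  It thus suffices to work in $\bT$, where we use Voevodsky's method of universes \citep[Section 1]{kl-simplicial}.
  A type over $Z$ is a map $\sigma : Z \to U$, a term is a lift of $\sigma$ through $\pi$, and $Z.\sigma = Z \times_U \tU$.
  Fix a pullback square from each generic family to $\pi$.

  The square for $\id_1$ gives a type with exactly one term in each context.
  A pair of types $\sigma : Z \to U$ and $\tau : Z.\sigma \to U$ is a map $Z \to P_\pi U$.
  We define $\mathbf{\Sigma}_\sigma \tau$ and $\mathbf{\Pi}_\sigma \tau$ by composing it with the chosen maps $P_\pi U \to U$.
  Their terms correspond to the lifts of $Z \to P_\pi U$ through $\Sigma(\pi)$ and $\Pi(\pi)$.
  In the first case such a lift is a term $s$ of $\sigma$ together with a term of $\tau[s]$.
  In the second it is a term of $\tau$ over $Z.\sigma$.
  These bijections are natural in $Z$.
  They give the term formers, the $\beta$- and $\eta$-laws, and stability under substitution.

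  Identity types are defined by the chosen map $\tU \times_U \tU \to U$.
  Then $Z.\sigma.\sigma.\Id_\sigma \cong \Path_Z(Z.\sigma)$, and reflexivity is the inclusion $\rho : Z.\sigma \to \Path_Z(Z.\sigma)$ of constant paths.
  The premises of the elimination rule are a type $\sigma$ and a commutative square from $\rho$ to $\pi$.
  An eliminator satisfying the $\beta$-law is a diagonal filler of this square.

  As a functor of $Z$, these premises are represented by an object $W$ of $\bT$.
  It is built from finite limits and dependent products along $\pi$ and $\Path_U(\tU) \to U$, and the latter map is a composite of pullbacks of $\pi$.
  Over $W$, filter the domain and codomain of $\rho$ by the preimages of the $W_\alpha$.
  Each $W_\alpha.\sigma \to W_\alpha$ is a pullback of some $\pi_\beta$ and hence a fibration.
  So $\rho$ is a cartesian monomorphism and a levelwise weak equivalence.
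  After reindexing $\pi$, Lemma~\ref{lem:lifting} gives a filler for the universal square.
  We define the eliminator over every $Z$ by pulling back this filler along $Z \to W$, which makes it stable under substitution.

  A term of $\Id(f, g)$, for $f, g$ of type $\mathbf{\Pi}_\sigma \tau$, is a homotopy $Z \times \Delta^1 \to Z.\mathbf{\Pi}_\sigma \tau$ over $Z$ from $f$ to $g$.
  By adjunction in $\cB$, it corresponds to a homotopy $Z.\sigma \times \Delta^1 \to Z.\sigma.\tau$ over $Z.\sigma$, that is, to a proof of pointwise equality.
  This bijection is natural and preserves constant homotopies.
  It gives function extensionality, with a strict computation rule.

  If $\bK$ is ordinary, then $\Id(\pi)$ is the diagonal.
  So $\Id(s, t)$ has a term only if $s = t$, and that term is reflexivity.
\end{proof}

To state the converse we need a definition of multiverse model.
We ask for little: dependent sums, and that the context extensions of $\Gamma$ recover the category presented by $\Gamma$, as they do in Section 5 of \citet{gros}.

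\begin{definition}
  Let $\bK$ be an arbitrary doctrine.
  A \emph{multiverse model} of $\bK$ consists of a model category $\cM$, a localization $\gamma : \cM \to \bK$ at its weak equivalences, and a covariant cwf structure on $\cM$ with an empty context, context extensions and dependent sums with $\beta$- and $\eta$-laws.
  We require that for every $\Gamma$ the functor $e_{\gamma\Gamma}$ be fully faithful, with essential image spanned by the maps $\gamma(\Gamma \to \Gamma.\sigma)$.
\end{definition}

\begin{theorem}
  \label{th:main}
  A doctrine $\bK$ has a multiverse model if and only if it is stable under slicing.
  In that case it has a multiverse model $\cM$ with the following properties.
  \begin{enumerate}
    \item $\cM$ is a combinatorial simplicial model category in which every object is fibrant.
    \item Every context has a type classifier.
      It is univalent, in the sense that $\Ty$ is corepresented by a cofibrant object whose mapping complex to $\Gamma$ is naturally equivalent to $|\gamma\Gamma|^\simeq$.
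    \item Let the type $\sigma$ correspond to $x \in |\gamma\Gamma|$.
      Then the terms of $\sigma$ are the vertices of a Kan complex equivalent to $\Map(1, x)$, and $\Gamma \to \Gamma.\sigma$ is a cofibration that presents $x^* : |\gamma\Gamma| \to |\gamma\Gamma|_{/x}$.
    \item $\cM$ supports unit and dependent sum types with $\beta$- and $\eta$-laws, and identity types with their $\beta$-law.
    \item If $\bK$ is lcc, then $\cM$ supports dependent product types with $\beta$- and $\eta$-laws and function extensionality.
    \item If $\bK$ is ordinary, then the identity types are extensional.
  \end{enumerate}
  In particular, the $\infty$-category of all small lcc $\infty$-categories has a multiverse model satisfying (1)--(5).
\end{theorem}
\begin{proof}
  Suppose that $\bK$ has a multiverse model.
  Since $\gamma$ is essentially surjective, all $e_\cC$ are fully faithful.
  Any two composable extensions are equivalent to the image of some $\Gamma \to \Gamma.\sigma \to \Gamma.\sigma.\tau$.
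  Their composite is an extension, because $\Gamma.\sigma.\tau \cong \Gamma.\mathbf{\Sigma}_\sigma \tau$ under $\Gamma$.
  By Proposition~\ref{prop:stable}, $\bK$ is stable under slicing.

  Conversely, let $\bK$ be stable under slicing, and let $\cM$ be the category of strict algebras.
  It satisfies (1) and presents $\bK$ by Propositions~\ref{prop:model} and~\ref{prop:presentation}.
  The Kan fibration $\Gamma\ev{\pi}$ presents $\Map_\bK(u, \gamma\Gamma)$, which has base $|\gamma\Gamma|^\simeq$ and fibres $\Map(1, x)$.
  Together with Propositions~\ref{prop:extension} and~\ref{prop:stable}, this gives (2) and (3).
  In particular, every object of $|\gamma\Gamma|$ comes from a type, so the context extensions of $\Gamma$ span the essential image of $e_{\gamma\Gamma}$.
  This functor is fully faithful by Proposition~\ref{prop:stable}.
  Finally, (4)--(6) are Proposition~\ref{prop:formers}.
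\end{proof}

The conjecture of \citet{gros} also asks for a type theory that reflects the additional structure of the algebras.
This is $\bT$ itself.
The pullbacks of $\pi$ are exponentiable, contain the identities and are closed under composition.
If $\kappa = \omega$, they thus make $\bT$ a type theory in the sense of \citet{uemura}, and $\cM$ is its category of theories.
For larger $\kappa$ the theory is infinitary.
We now determine its rules.

By Proposition~\ref{prop:extension}(1), $\Gamma(P_\pi^n 1)$ is the set of lists of $n$ successively dependent types over $\Gamma$.
The sets $\Gamma(P_\pi^n U)$ and $\Gamma(P_\pi^n \tU)$ add to such a list a type, respectively a typed term, in the extended context.
Call a pullback in $\bT$ of $P_\pi^n(U \to 1)$ or of $P_\pi^n(\pi)$ a \emph{declaration}.
It declares a new type, or a new term of a given type, depending on $n$ variables of given types.
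A \emph{rule} is a pair of maps $Y \to X \to 1$, each of which is a finite composite of declarations.
Here $X$ lists the premises and $Y$ adds the conclusions.
An \emph{interpretation} of the rule is a section of $\Gamma(Y) \to \Gamma(X)$ that is strictly natural in $\Gamma \in \cM$.

\begin{proposition}
  \label{prop:rules}
  A rule has an interpretation if and only if the natural transformation
  \[
    \Map_\bK(\gamma h(Y), -) \to \Map_\bK(\gamma h(X), -)
  \]
  of functors from $\bK$ to spaces has a section.
  Every such section is homotopic to one induced by an interpretation.
\end{proposition}
\begin{proof}
  By Lemmas~\ref{lem:polynomial} and~\ref{lem:test} and induction, $X$ and $Y$ are test objects and $Y \to X$ is a composite of test fibrations.
  So $\Map(X, Y) \to \Map(X, X)$ is a Kan fibration, and its fibre over the identity is the space of sections of $Y \to X$ in $\bS$.
  By the Yoneda lemma for $\bK$, this is the space of sections of the displayed transformation.
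  By the Yoneda lemma for $\cM$, the vertices of the fibre are the interpretations.
\end{proof}

Interpretations are maps in $\bT$, so later rules may refer to earlier ones.
Equations are expressed by terms of identity types, and for ordinary doctrines they then hold strictly.
For example, let $\bK$ be ordinary, with natural numbers objects that are preserved by homomorphisms.
The natural numbers object of the initial algebra interprets the type former, zero and successor.
The induction rule with its two equations has contractible fibres, so it has an interpretation as well.

\section{Cwf structure on individual algebras}
\label{sec:individual}

As in \citet{gros}, the multiverse contains a model in each single algebra.
Let $\Core(\Gamma)$ be the least full subcategory of $\cM_{\Gamma/}$ that contains $\Gamma$ and is closed under context extension.
It inherits the cwf structure, the type formers and the interpretations of rules from $\cM$.
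Because of unit and dependent sum types, each of its objects is isomorphic to some $\Gamma.\sigma$.

\begin{theorem}
  \label{th:individual}
  For every strict algebra $\Gamma$, the localization of $\Core(\Gamma)^\op$ at the simplicial homotopy equivalences under $\Gamma$ is equivalent to $|\gamma\Gamma|$.
  If $\bK$ is ordinary, then $\Core(\Gamma)^\op$ itself is equivalent to $|\gamma\Gamma|$.
\end{theorem}
\begin{proof}
  The complex $\Map_{\Gamma/}(\Gamma.\tau, \Gamma.\sigma)$ is the fibre of the Kan fibration $(\Gamma.\sigma)\ev{\pi}$ over $p(\tau)$.
  So $\Core(\Gamma)$ is enriched in Kan complexes.
  A trivial fibration $\Gamma' \to \Gamma$ is surjective on types, and by Proposition~\ref{prop:extension}(2) it induces weak equivalences on these complexes.
  To compute the coherent nerve of $\Core(\Gamma)$, we may therefore assume that $\Gamma$ is cofibrant.
  Then $\cM_{\Gamma/}$ presents $\bK_{\gamma\Gamma/}$ by the dual of HTT 6.1.3.13, and the $\Gamma.\sigma$ are fibrant and cofibrant in it.
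  By Theorem~\ref{th:main}, the coherent nerve is equivalent to $|\gamma\Gamma|^\op$.

  If a category enriched in Kan complexes has tensors with $\Delta^1$, then its coherent nerve is the localization of its underlying category at the homotopy equivalences \citep[Proposition 1.3.4.7]{ha}.
  This applies here, because the tensor of $\Gamma.\sigma$ with $\Delta^1$ under $\Gamma$ is $\Gamma.\sigma.\sigma.\Id_\sigma$.

  If $\bK$ is ordinary, then $\pi$ is a covering, so $U \times_{U^{\Delta^n}} \tU^{\Delta^n} = \tU$.
  The mapping complexes are then discrete.
\end{proof}

For finitely complete and lcc $\infty$-categories, the existence of such individual models also follows from the internal language theorems cited in the introduction.
Theorem~\ref{th:individual} supplies them for the algebras of every doctrine that is stable under slicing.

\section{Conclusion}

Stability under slicing is exactly the condition under which the algebras of a doctrine form a multiverse model of dependent type theory.
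It is the same condition for ordinary and for higher categories, and it can be checked one square at a time.
This settles the conjecture of \citet{gros} for accessible monads whose algebras are finitely complete and whose homomorphisms are left exact.

For ordinary doctrines, all equations between terms that Proposition~\ref{prop:rules} provides are strict.
For higher doctrines we have proved strict computation rules for unit, dependent sum, dependent product and identity types.
Further structure, such as inductive types, is interpreted by operations that are strictly stable under substitution, but Proposition~\ref{prop:rules} gives their computation rules only up to identity types.

\end{document}
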